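\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Fields With P\'olya Index One]{Fields With P\'olya Index One: A Short Proof by Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbary and Maarefparvar classified the imaginary bi-quadratic, tri-quadratic, and
cyclic fields whose P\'olya group is the whole class group, up to one possible
quadratic field. We give a short proof of their theorem that uses neither the
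cohomology of units nor a computer search. By taking norms to quadratic subfields, we
show that an imaginary multi-quadratic field of degree at least four has this property
exactly when it has class number one or is one of ten explicit bi-quadratic fields.
This also settles all higher degrees. In addition, we shorten the proof of their
finiteness theorem for CM-fields with solvable normal closure and remove its
restriction on the degree.
\end{abstract}

\maketitle

\section{Introduction}

Gauss arranged the classes of binary quadratic forms of a given discriminant into
genera, and he noticed that negative discriminants with a single class in each genus
seem to run out. Chowla \cite{Chowla} confirmed that their number is finite. The
question has a meaning for every imaginary abelian field.

\begin{definition}
Let $K$ be an imaginary abelian field with Hilbert class field $H_K$. The largest
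subfield of $H_K$ that is abelian over $\Q$ is the \emph{genus field} of $K$. Its
degree over $K$ is the \emph{genus number} $g_K$.
\end{definition}

Thus $K$ has one class in each genus when $g_K$ equals the class number $h_K$. For
cyclic fields we have the following, from \cite[Theorem 1]{Weinberger} and
\cite[Table I]{CK}.

\begin{theorem}[Weinberger; Chang and Kwon]\label{thm:genus}
The equality $g_K=h_K$ holds for the $65$ imaginary quadratic fields of
Table~\ref{tab:quad} and for at most one other. It holds for exactly $77$ imaginary
cyclic fields of degree greater than two.
\end{theorem}

By a \emph{multi-quadratic field} we mean a Galois extension of $\Q$ with group
$(\mathbb{Z}/2\mathbb{Z})^t$, where $t\geq2$. It is \emph{bi-quadratic} if $t=2$ and
\emph{tri-quadratic} if $t=3$. The class number one problem for the imaginary fields of
this kind was solved in \cite{BP}, \cite{Yamamura}, and \cite{Feaver}; the lists are
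collected in \cite[Section 1.1]{FP}.

\begin{theorem}[Brown and Parry; Yamamura; Feaver]\label{thm:h1}
The imaginary multi-quadratic fields of class number one are the $47$ bi-quadratic
fields in the upper part of Table~\ref{tab:bi} and the $17$ tri-quadratic fields of
Table~\ref{tab:tri}.
\end{theorem}

The genus number is the order of a quotient of the class group $\Cl(K)$. The theory of
integer-valued polynomials \cite[Chapter II]{CC} supplies a subgroup that plays a
similar role.

\begin{definition}
For a prime power $q$, let $\Pi_q(K)$ be the product of the prime ideals of norm $q$ in
a number field $K$. The classes of these ideals generate the \emph{P\'olya group}
$\Po(K)$. The number $[\Cl(K):\Po(K)]$ is the \emph{P\'olya index} of $K$.
\end{definition}

Our purpose is to give a simpler proof of the main classification theorem of Akbary and
Maarefparvar \cite[Theorem 1.12]{AM}.

\begin{theorem}[Akbary and Maarefparvar]\label{thm:main}
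The equality $\Po(K)=\Cl(K)$ holds for
\begin{itemize}
\item[(i)] the $65$ imaginary quadratic fields of Table~\ref{tab:quad}, and at most one
other;
\item[(ii)] exactly $57$ imaginary bi-quadratic fields, those of Table~\ref{tab:bi};
\item[(iii)] exactly $17$ imaginary tri-quadratic fields, those of Table~\ref{tab:tri};
\item[(iv)] exactly $77$ imaginary cyclic fields of degree greater than two, those of
\cite[Table I]{CK}.
\end{itemize}
\end{theorem}

Tables \ref{tab:bi} and \ref{tab:tri} correct a few misprints in \cite{AM}, which do
not affect the totals (see Remark~\ref{rem:misprints}).

The difficult parts are (ii) and (iii). In \cite{AM} they are obtained by proving that
$\#\Po(K)$ divides $g_K$, which is a statement about the first cohomology group of the
units of $K$. In degree eight, the argument there combines Setzer's cohomology tables,
Kubota's systems of fundamental units, and the unit indices of Hirabayashi and Yoshino,
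by way of Herbrand quotients and inflation-restriction sequences. In degree four, the
list of all fields with $g_K=h_K$ is sifted with PARI/GP and with results of Taous and
Zekhnini. We replace all of these steps by a direct proof of the following criterion.

\begin{theorem}\label{thm:criterion}
An imaginary multi-quadratic field $K$ satisfies $\Po(K)=\Cl(K)$ if and only if either
$h_K=1$ or $K=\Q(\sqrt{-m},\sqrt{-n})$, where $(m,n)$ is one of the ten pairs
\begin{equation}\label{eq:ten}
(1,6),\ (1,10),\ (1,22),\ (1,58),\ (2,5),\ (2,6),\ (2,13),\ (2,22),\ (2,37),\ (5,10).
\end{equation}
\end{theorem}

In view of Theorem~\ref{thm:h1}, it follows that no imaginary multi-quadratic field of
degree $16$ or more has P\'olya index one. These degrees are not treated in \cite{AM}.

We also revisit the finiteness theorem for CM-fields that accompanies the
classification. For a CM-field $K$ with maximal real subfield $K^+$, put
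$h_K^-=h_K/h_{K^+}$. Let $d_K$ be the absolute value of the discriminant of $K$, and
let $e_p$ be the largest ramification index of a prime of $K$ above $p$.

\begin{theorem}\label{thm:CM}
Let $\epsilon>0$. As $K$ ranges over all CM-fields with solvable normal closure,
\[
\frac{(h_K^-)^{\epsilon}}{\prod_{p\mid d_K}e_p}\rightarrow\infty
\quad\text{when}\quad d_K\rightarrow\infty,
\]
and this is effective outside degrees $2$ and $4$. In particular, only finitely many
Galois CM-fields with solvable Galois group have a given P\'olya index.
\end{theorem}

This contains both parts of \cite[Theorem 1.9]{AM}. The first part there takes the
product over fewer primes, and the second assumes that the non-abelian fields have
bounded degree.

The idea behind Theorem~\ref{thm:criterion} is as follows. Unless $2$ is totally
ramified in $K$, the norm of each $\Pi_q(K)$ to a quadratic subfield is generated by a
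rational integer. So, if $\Po(K)=\Cl(K)$, then $K$ contains the narrow Hilbert class
fields of all its quadratic subfields. But then $K$ contains enough square roots to
make every $\Pi_q(K)$ principal, and $h_K=1$. If $2$ is totally ramified, the same
norms show that the quadratic subfields have narrow class number at most two, and this
leaves only eleven fields.

Like the proof in \cite{AM}, ours rests on published solutions of class number
problems, which we do not reprove. Theorems \ref{thm:genus} and \ref{thm:h1} enter only
in the final count. The former is equivalent to parts (i) and (iv) by
Proposition~\ref{prop:cyclic}, and the lists in the latter form part of the lists with
$g_K=h_K$ used in \cite{AM}. For the exceptional pairs \eqref{eq:ten} we also use the
imaginary quadratic fields of even discriminant and class number at most two, and the
class numbers of the ten fields themselves. Theorem~\ref{thm:CM} starts from the same
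bounds of Wong \cite{Wong} as \cite{AM} does; only the deduction is new.

Several of our tools have a history. Norm maps on P\'olya groups are studied by Chabert
\cite{Chabert}. The last step in the proof of Proposition~\ref{prop:norm}(i) is an easy
case of Leriche's theorem \cite{Leriche} that the genus field of an abelian field has
trivial P\'olya group. Proposition~\ref{prop:cyclic} and its proof belong to classical
genus theory; compare \cite{Chevalley} and \cite[Section 3]{Zantema}. Comparing a class
number with a product of ramification indices is the method of Chowla \cite{Chowla} and
Louboutin \cite{Louboutin}.

Section~\ref{sec:norm} contains the norm argument and the cyclic case. The
classification is completed in Section~\ref{sec:class}. Section~\ref{sec:finite}, which
is not needed for it, proves Theorem~\ref{thm:CM}. The fields are listed in
Section~\ref{sec:tables}.

\medskip
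\noindent\textbf{Notation.}
For a number field $k$, we write $\OO_k$, $\Cl^+(k)$, $h_k^+$, $H_k^+$, and $R_k$ for
its ring of integers, narrow class group, narrow class number, narrow Hilbert class
field, and regulator. The letter $p$ denotes a prime number, $\zeta_8$ a primitive
eighth root of unity, and $\tau$ the divisor function. The \emph{prime discriminants}
are $-4$, $\pm8$, and $p^*=(-1)^{(p-1)/2}p$ for odd $p$.

\section{Norms, genus fields, and P\'olya groups}\label{sec:norm}

We recall two textbook facts. Let $K$ be a totally imaginary field and let $k$ be a
subfield. The norm to $k$ of a nonzero element of $K$ is totally positive, so the ideal
norm induces a map $N_{K/k}\colon\Cl(K)\to\Cl^+(k)$. Artin reciprocity identifies this
map with the restriction $\Gal(H_K/K)\to\Gal(H_k^+/k)$ (see
\cite[Appendix, \S3]{Washington}). Hence
\begin{equation}\label{eq:artin}
\#N_{K/k}(\Cl(K))=[H_k^+:K\cap H_k^+].
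\end{equation}
Next, let $k$ be a quadratic field, and let $\Delta_1\cdots\Delta_s$ be the
factorization of its discriminant into prime discriminants. By genus theory (see
\cite[Chapter VI, \S3]{Janusz}),
\begin{equation}\label{eq:gauss}
k\subseteq\Q(\sqrt{\Delta_1},\dots,\sqrt{\Delta_s})\subseteq H_k^+,
\qquad\text{and so}\qquad h_k^+\geq 2^{s-1}.
\end{equation}

Now let $K/\Q$ be Galois, and let $P_p$ be the product of the primes of $K$ above $p$.
These primes are conjugate. Therefore the classes of the $P_p$ generate $\Po(K)$, every
Galois-invariant fractional ideal is a product of powers of the $P_p$, and
$P_p^{e_p}=p\OO_K$. Taking norms to a subfield $k$ gives
\begin{equation}\label{eq:norm}
N_{K/k}(P_p)^{e_p}=p^{[K:k]}\OO_k .
\end{equation}
In particular, if $e_p$ divides $[K:k]$, then $N_{K/k}(P_p)=p^{[K:k]/e_p}\OO_k$ is
trivial in $\Cl^+(k)$.

\begin{proposition}\label{prop:norm}
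Let $K$ be an imaginary multi-quadratic field with $\Po(K)=\Cl(K)$.
\begin{itemize}
\item[(i)] If $2$ is not totally ramified in $K$, then $h_K=1$.
\item[(ii)] If $2$ is totally ramified in $K$, then $K$ is bi-quadratic and
$h_k^+\leq2$ for each of its quadratic subfields $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $K$ lies in the compositum of $\Q(\zeta_8)$ and finitely many fields
$\Q(\sqrt{p^*})$, we have $e_2\mid4$, and $e_p\mid2$ for odd $p$. Let $k$ be any
quadratic subfield of $K$.

(i) Here every $e_p$ divides $[K:k]=[K:\Q]/2$. So $N_{K/k}$ is trivial on
$\Po(K)=\Cl(K)$, and \eqref{eq:artin} gives $H_k^+\subseteq K$. The fields $k$ generate
$K$, so by \eqref{eq:gauss} the field $K$ is generated by square roots of prime
discriminants. Thus $K$ is a compositum of fields $K_p$, one for each ramified prime
$p$, where $K_p$ is ramified only at $p$ and is one of
\[
\Q(\sqrt{p^*}),\qquad \Q(\sqrt{-1}),\qquad \Q(\sqrt{\pm2}),\qquad \Q(\zeta_8).
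\]
The only prime of $K_p$ above $p$ is generated, respectively, by
\[
\sqrt{p^*},\qquad 1+\sqrt{-1},\qquad \sqrt{\pm2},\qquad 1-\zeta_8 .
\]
As $K/K_p$ is unramified above $p$, the same element generates $P_p$. For unramified
$p$ we have $P_p=p\OO_K$. Hence $\Cl(K)=\Po(K)$ is trivial.

(ii) Here $[K:\Q]=e_2=4$. The quadratic extension $K/k$ is ramified above $2$, so
$K\cap H_k^+=k$, and $N_{K/k}$ is onto by \eqref{eq:artin}. It kills the class of $P_p$
for odd $p$. Thus the class of $N_{K/k}(P_2)$ generates $\Cl^+(k)$, and
$N_{K/k}(P_2)^2=2\OO_k$ by \eqref{eq:norm}.
\end{proof}

For cyclic fields we use Hilbert's Theorem 90.

\begin{proposition}\label{prop:cyclic}
If $K$ is an imaginary cyclic field, then $\#\Po(K)=g_K$.
\end{proposition}

\begin{proof}
Let $\sigma$ generate $\Gal(K/\Q)$. The endomorphism $\sigma-1$ of the finite group
$\Cl(K)$ has kernel and cokernel of the same order. We identify both.

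The kernel contains $\Po(K)$. Conversely, let $\mathfrak a^{\sigma-1}=\alpha\OO_K$.
Then $N_{K/\Q}(\alpha)=\pm1$, and the sign is $+$ because $K$ is totally imaginary. By
Theorem 90, $\alpha=\beta^{\sigma-1}$ for some $\beta\in K^\times$. The ideal
$\beta^{-1}\mathfrak a$ is then Galois-invariant, so the class of $\mathfrak a$ lies in
$\Po(K)$.

Now view $\Cl(K)$ as the subgroup $\Gal(H_K/K)$ of $\Gal(H_K/\Q)$. The normal subgroup
$\Cl(K)^{\sigma-1}$ consists of commutators. The quotient by it is a central extension
of a cyclic group, hence abelian. So $\Cl(K)^{\sigma-1}$ is the commutator subgroup,
its fixed field is the genus field, and the cokernel has order $g_K$.
\end{proof}

\section{Proofs of the classification theorems}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $\Po(K)=\Cl(K)$ and $h_K>1$. By Proposition~\ref{prop:norm}, we have
$K=\Q(\sqrt{-m},\sqrt{-n})$ with square-free $0<m<n$, and all three quadratic subfields
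have even discriminant and narrow class number at most two. The determination of the
imaginary quadratic fields of class number one and two \cite{Stark1,Baker,Stark2} (they
form the first two rows of Table~\ref{tab:quad}) gives
\[
m,n\in\{1,2,5,6,10,13,22,37,58\}.
\]
By \eqref{eq:gauss}, at most one odd prime ramifies in $\Q(\sqrt{mn})$. Hence either
$m\in\{1,2\}$, or $m$ and $n$ have the same odd part, in which case $(m,n)=(5,10)$. The
pairs $(1,5)$, $(1,13)$, $(1,37)$, $(2,10)$, and $(2,58)$ are excluded because
$\Q(\sqrt{mn})$ would have odd discriminant. The pair $(1,2)$ is excluded because
$\Q(\zeta_8)$ has class number one. The remaining pairs are those of \eqref{eq:ten}.

Conversely, if $h_K=1$ there is nothing to prove. Let $K$ be one of the ten fields. Its
class number is two (see \cite{BWW}, or Remark~\ref{rem:hand}). The prime $2$ ramifies
in all three quadratic subfields, so it is totally ramified in $K$, and $P_2$ has
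absolute norm $2$. If $P_2$ had a generator, its norm to $\Q(\sqrt{-n})$ would give
integers $x,y$ with $x^2+ny^2=2$. This is impossible for $n>2$. So the class of $P_2$
generates $\Cl(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (iv) follow from Proposition~\ref{prop:cyclic} and
Theorem~\ref{thm:genus}. By Theorems \ref{thm:criterion} and \ref{thm:h1}, there are
$47+10=57$ fields in part (ii) and $17$ fields in part (iii), and they are the ones in
Tables \ref{tab:bi} and \ref{tab:tri}.
\end{proof}

\begin{remark}\label{rem:hand}
For the ten fields the proof needs only $h_K\leq2$, and this can be checked by hand.
Let $k_1,k_2$ be the imaginary quadratic subfields and $k_3$ the real one. The class
number formula for $K\neq\Q(\zeta_8)$ reads $h_K=\frac12Qh_{k_1}h_{k_2}h_{k_3}$, where
$Q\in\{1,2\}$ is the Hasse unit index (see \cite{Lemmermeyer}). If $Q=2$, the
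fundamental unit of $k_3$ is a norm from $K$, hence totally positive, and so
$h_{k_3}^+=2h_{k_3}$. In either case $h_K\leq\frac12h_{k_1}h_{k_2}h_{k_3}^+$. For the
first nine pairs, $h_{k_1}h_{k_2}=2$ and $k_3=\Q(\sqrt d)$ with
$d\in\{3,6,10,11,22,26,58,74\}$, so that $h_{k_3}^+=2$. For $(5,10)$ we have
$h_{k_1}h_{k_2}=4$ and $k_3=\Q(\sqrt2)$, so that $h_{k_3}^+=1$.
\end{remark}

\begin{remark}\label{rem:misprints}
In \cite[Table 4]{AM}, the pair $(2,37)$ is printed twice, the pair $(1,22)$ is
missing, and $(7,247)$ should be $(7,427)$. In \cite[Table 5]{AM}, the entries
$(3,5,7)$, $(3,5,2)$, $(3,2,11)$, $(7,5,2)$, and $(3,17,11)$ must be read with
$\sqrt{m_2}$ in place of $\sqrt{-m_2}$.
\end{remark}

\section{Proof of the finiteness theorem}\label{sec:finite}

We use the following case of \cite[Theorem 3.1]{Wong}, which builds on work of Stark
\cite{Stark3}, Odlyzko \cite{Odlyzko}, and Murty \cite{Murty}. We follow the
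formulation quoted in \cite[Section 3]{AM}, with the parameter $\kappa$ there set to
$1/12$. For $n\geq1$, let $a$ be the largest exponent in the prime factorization of
$2n$, and put $\phi(n)=3^{1/3}\,n\,(2n)^a(a+1)^2\,12^{a-1}$.

\begin{theorem}[Wong]\label{thm:Wong}
There are effective absolute constants $c_1>0$, $c_2>1$, and $c_3>0$ with the following
property. If $K$ is a CM-field of degree $2n\geq6$ with solvable normal closure, and
$f=d_K/d_{K^+}^2$, then
\[
h_K^-\geq\frac{c_1}{\phi(n)}\,f^{\frac12-\frac1{2n}}
\max\Bigl(c_2^n,\ c_3^n\,d_{K^+}^{\frac5{12}-\frac1n}\Bigr).
\]
\end{theorem}

Multiplying suitable powers of the two bounds eliminates the degree.

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Let $[K:\Q]=2n$, and suppose first that $n\geq3$. Since $2^a\leq2n$, we have
$\log\phi(n)=O(\log^2(2n))$. Also $f^{1/3}d_{K^+}^{1/12}\geq d_K^{1/24}$. So
Theorem~\ref{thm:Wong} provides absolute constants $A,B>1$ with
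\[
h_K^-\gg A^n\qquad\text{and}\qquad h_K^-\gg B^{-n}d_K^{1/24}.
\]
Fix a positive integer $r$ with $A^r\geq B$. Then $(h_K^-)^{r+1}\gg d_K^{1/24}$, that
is,
\begin{equation}\label{eq:power}
h_K^-\gg d_K^{\delta},\qquad\text{where }\delta=\frac1{24(r+1)}.
\end{equation}
All of these constants are absolute and effective.

For $n\leq2$, the Brauer--Siegel theorem in fixed degree \cite{Brauer} gives
$h_KR_K\gg d_K^{2/5}$ and $h_{K^+}R_{K^+}\ll d_{K^+}^{3/5}\leq d_K^{3/10}$. Moreover
$R_K\leq2R_{K^+}$ by \cite[Proposition 4.16]{Washington}. Hence $h_K^-\gg d_K^{1/10}$,
so \eqref{eq:power} still holds, though this argument gives an ineffective constant.

Dedekind's theorem on the different shows that $p^{e_p-1}$ divides $d_K$. Therefore
\[
\prod_{p\mid d_K}e_p\leq\tau(d_K)\ll_\epsilon d_K^{\delta\epsilon/2},
\]
with an effective constant, by the divisor bound \cite[Theorem 315]{HW}. By
\eqref{eq:power}, the quotient in the theorem is $\gg_\epsilon d_K^{\delta\epsilon/2}$,
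which proves the first assertion.

If $K$ is Galois, the relations $P_p^{e_p}=p\OO_K$ give
$\#\Po(K)\leq\prod_{p\mid d_K}e_p$. Taking $\epsilon=1$, we see that the P\'olya index
tends to infinity with $d_K$. Only finitely many number fields have bounded
discriminant, so the second assertion follows.
\end{proof}

\clearpage
\section{Tables}\label{sec:tables}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|c|p{11cm}|}
\hline
$h_K$ & $D$\\ \hline\hline
1 & 1, 2, 3, 7, 11, 19, 43, 67, 163\\ \hline
2 & 5, 6, 10, 13, 15, 22, 35, 37, 51, 58, 91, 115, 123, 187, 235, 267, 403, 427\\ \hline
4 & 21, 30, 33, 42, 57, 70, 78, 85, 93, 102, 130, 133, 177, 190, 195, 253, 435, 483,
555, 595, 627, 715, 795, 1435\\ \hline
8 & 105, 165, 210, 273, 330, 345, 357, 385, 462, 1155, 1995, 3003, 3315\\ \hline
16 & 1365\\ \hline
\end{tabular}
\medskip
\caption{The $65$ known fields $\Q(\sqrt{-D})$ of P\'olya index one.}\label{tab:quad}
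\end{table}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
$h_K$ & $m$ & $n$\\ \hline\hline
1 & 1 & 2, 3, 5, 7, 11, 13, 19, 37, 43, 67, 163\\
  & 2 & 3, 7, 10, 11, 19, 43, 58, 67\\
  & 3 & 6, 7, 11, 15, 19, 43, 51, 67, 123, 163, 267\\
  & 7 & 11, 19, 35, 43, 91, 163, 427\\
  & 11 & 19, 22, 67, 163, 187\\
  & 19 & 67, 163\\
  & 43 & 67, 163\\
  & 67 & 163\\ \hline
2 & 1 & 6, 10, 22, 58\\
  & 2 & 5, 6, 13, 22, 37\\
  & 5 & 10\\ \hline
\end{tabular}
\medskip
\caption{The $57$ bi-quadratic fields $\Q(\sqrt{-m},\sqrt{-n})$ of P\'olya index
one.}\label{tab:bi}
\end{table}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|c|llll|}
\hline
$h_K$ & \multicolumn{4}{l|}{$(a_1,a_2,a_3)$}\\ \hline\hline
1 & $(-1,2,3)$ & $(-1,2,5)$ & $(-1,2,11)$ & $(-1,3,5)$\\
  & $(-1,3,7)$ & $(-1,3,11)$ & $(-1,3,19)$ & $(-1,5,7)$\\
  & $(-1,7,13)$ & $(-1,7,19)$ & $(-2,-3,-7)$ & $(-2,-3,5)$\\
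  & $(-2,-7,5)$ & $(-3,-7,5)$ & $(-3,-11,2)$ & $(-3,-11,17)$\\
  & $(-3,-11,-19)$ & & & \\ \hline
\end{tabular}
\medskip
\caption{The $17$ imaginary tri-quadratic fields
$\Q(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$ of P\'olya index one.}\label{tab:tri}
\end{table}

\clearpage
\end{document}
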